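\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\RO}{\operatorname{RO}}

\begin{document}

\title[Large independent families]{Large independent families in Boolean algebras with weak separation properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

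\begin{abstract}
Koszmider and Shelah showed that an infinite Boolean algebra with the weak subsequential separation property has an independent family of size continuum. We show that it has one of size $|\B|^\omega$ for each of its infinite c.c.c.\ subalgebras $\B$, and that a strictly weaker separation property suffices. The bound is optimal, and it extends the Balcar--Fran\v ek theorem to all c.c.c.\ algebras with this property. Above the continuum a part of the result needs no separation: if $\kappa\geq 2^\omega$, then a compact space without nontrivial convergent sequences which maps onto $[0,1]^\kappa$ also maps onto $[0,1]^{\kappa^\omega}$. For the same $\kappa$, a Grothendieck Banach space containing $\ell_1(\kappa)$ contains $\ell_1(\kappa^\omega)$. These are theorems of ZFC.
\end{abstract}

\maketitle

\section{Independent families}

An antichain of a Boolean algebra $\A$ is a set of pairwise disjoint elements, and $\A$ is c.c.c.\ if its antichains are countable. A subfamily of $\A$ is independent if it freely generates a subalgebra. We write $K_\A$ for the Stone space of $\A$ and refer to \cite{handbook} for the general theory. The letters $K, L$ denote compact Hausdorff spaces, $w(K)$ is the weight of $K$, $\RO(K)$ is its algebra of regular open sets, and $C(K)$ is its Banach space of continuous functions. All Banach spaces are real, and $\cc=2^\omega$. Our starting point is the following notion.

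\begin{definition}[\cite{KS}]
A Boolean algebra $\A$ has the weak subsequential separation property if for each antichain $\{A_n:n\in\N\}$ some element of $\A$ lies above infinitely many $A_n$ and is disjoint from infinitely many $A_n$.
\end{definition}

In other words, the unit splits into two parts, each missing infinitely many $A_n$. We will allow any finite number of parts, which is a strictly weaker demand (Proposition \ref{examples}).

\begin{definition}\label{localdef}
A Boolean algebra $\A$ has the local separation property if for each antichain $\{A_n:n\in\N\}$ there are $B_1,\dots,B_k\in\A$ with $B_1\vee\dots\vee B_k=1$ such that every $B_j$ is disjoint from infinitely many $A_n$.
\end{definition}

Both properties follow from Haydon's subsequential completeness property, which asks that each infinite antichain have a countably infinite subset with a supremum. Argyros found uncountable independent families in infinite subsequentially complete algebras \cite[1G]{haydon}. Koszmider and Shelah \cite{KS} obtained families of size $\cc$ from the weak subsequential separation property, and Koszmider and Silber \cite{silber} carried this over to compact spaces which need not be totally disconnected.

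Larger families are provided by two classical results. By the theorem of Balcar and Fran\v ek \cite{BF}, an infinite complete algebra $\A$ has an independent family of size $|\A|$. By a theorem of Shelah \cite{remarks} (see also \cite{shapirovskii}), so does an uncountable c.c.c.\ algebra, provided that $|\A|$ is regular and $\mu^\omega<|\A|$ for all $\mu<|\A|$. Some such proviso is needed: under GCH the conclusion fails for certain c.c.c.\ algebras of size $\aleph_{\omega+1}$ (see \cite{argyros} and \cite[\S3]{special}). We show that local separation removes every restriction on the cardinality.

\begin{theorem}\label{main}
Let $\A$ be a Boolean algebra with the local separation property, and let $\B$ be an infinite c.c.c.\ subalgebra or homomorphic image of $\A$. Then $\A$ has an independent family of cardinality $|\B|^\omega$.
\end{theorem}

A countable $\B$ gives the theorem of \cite{KS}. Every independent family generates a c.c.c.\ subalgebra, so no independent family in $\A$ is larger than all those supplied by Theorem \ref{main}. In this sense the bound is exact for each $\A$.

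We prove the theorem for arbitrary compact spaces. A family $(F_i^0,F_i^1)_{i\in I}$ of pairs of disjoint sets is \emph{independent on} a set $W$ if
$$W\cap\bigcap_{i\in J}F_i^{e(i)}\neq\emptyset$$
for all finite $J\subseteq I$ and $e:J\to\{0,1\}$. An \emph{independent family in} $K$ is a family of pairs of disjoint closed sets which is independent on $K$. For infinite $\kappa$, it is standard that $K$ has an independent family of size $\kappa$ exactly when a closed subspace of $K$ maps continuously onto $\{0,1\}^\kappa$, and exactly when $K$ maps continuously onto $[0,1]^\kappa$. For $K=K_\A$ this means that $\A$ has an independent family of size $\kappa$, since disjoint closed sets are separated by clopen sets.

A sequence $(F_n)_{n\in\N}$ of closed sets is \emph{discrete} if its terms have pairwise disjoint open neighbourhoods. By normality this is equivalent to $F_n\cap\overline{\bigcup_{m>n}F_m}=\emptyset$ for all $n$. Two constructions of discrete sequences follow at once.
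\begin{enumerate}
\item[(D1)] If $(F_n^0,F_n^1)$, $n\in\N$, are pairs of disjoint closed sets, then the sets $F_n^1\cap\bigcap_{j<n}F_j^0$ form a discrete sequence.
\item[(D2)] If $V_k$ are pairwise disjoint open sets and, for each $k$, $(C_{k,n})_n$ is a discrete sequence of closed sets contained in $V_k$, then the sets $\bigcup_{k\leq n}C_{k,n}$ form a discrete sequence.
\end{enumerate}

\begin{definition}
A compact space $K$ has the local separation property if, for each discrete sequence $(F_n)$, every point of $K$ has a neighbourhood which misses $F_n$ for infinitely many $n$.
\end{definition}

That is, discrete sequences have empty Kuratowski lower limits. The property passes to closed subspaces, and by compactness it agrees with Definition \ref{localdef} for Stone spaces. By the Urysohn lemma it follows from the separation property of $C(K)$ used in \cite{silber}. Theorem \ref{main} is thus a special case of the following.

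\begin{theorem}\label{maintop}
Let $K$ have the local separation property, and let $L$ be an infinite c.c.c.\ continuous image of a closed subspace of $K$. Then $K$ has an independent family of cardinality $w(L)^\omega$.
\end{theorem}

The idea of separating many antichains whose terms meet one another comes from \cite{KS}. Our first lemma adapts it to finite covers. It uses irreducible maps, a tool familiar from \cite{shapirovskii} and \cite{talagrandl1}.

\begin{lemma}\label{asymptotic}
Let $K$ have the local separation property, let $\lambda$ be a cardinal of uncountable cofinality, and let $(F_{\alpha,n})_n$, $\alpha<\lambda$, be discrete sequences. Assume that for every finite $J\subseteq\lambda$ there is $m$ such that $\bigcap_{\alpha\in J}F_{\alpha,n_\alpha}\neq\emptyset$ whenever all $n_\alpha\geq m$. Then $K$ has an independent family of cardinality $\lambda$.
\end{lemma}

\begin{proof}
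For each $\alpha$ choose a finite open cover $\{U_{\alpha,j}:j<k_\alpha\}$ of $K$, each member of which misses infinitely many $F_{\alpha,n}$. Let $P=\prod_{\alpha<\lambda}k_\alpha$. By the hypothesis and compactness, the closed set
$$\{(x,t)\in K\times P: x\notin U_{\alpha,t(\alpha)}\hbox{ for all }\alpha<\lambda\}$$
projects onto $P$. Let $R$ be a minimal closed subset of it which still projects onto $P$. A \emph{condition} is a restriction of an element of $P$ to a finite set. For a condition $\tau$ put $[\tau]=\{t\in P:\tau\subseteq t\}$, and let $R(\tau)$ be the projection of $R\cap(K\times[\tau])$ to $K$. This is a nonempty closed set.

Given an open cover $\mathcal V$ of $K$, every condition $\tau$ extends to a condition $\sigma$ such that $R(\sigma)$ lies in a member of $\mathcal V$. Indeed, take $V\in\mathcal V$ meeting $R(\tau)$. By minimality, the projection of $R\setminus(V\times[\tau])$ to $P$ misses some $[\sigma]$. Then $R(\sigma)\subseteq V$ and $[\sigma]\subseteq[\tau]$, so we may assume $\tau\subseteq\sigma$.

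Fix $\alpha$ and let $\mathcal V$ be an open star refinement of $\{U_{\alpha,j}:j<k_\alpha\}$. Applying the last paragraph once for each $j<k_\alpha$, we get a condition $\tau_\alpha$ with $\alpha\notin\dom\tau_\alpha$ and sets $V_j\in\mathcal V$ such that
$$H_{\alpha,j}:=R(\tau_\alpha\cup\{(\alpha,j)\})\subseteq V_j\qquad(j<k_\alpha).$$
The star of $V_0$ is contained in some $U_{\alpha,j_\alpha}$. The nonempty set $H_{\alpha,j_\alpha}$ misses $U_{\alpha,j_\alpha}$, so $V_{j_\alpha}\cap V_0=\emptyset$. Hence $H_{\alpha,0}$ and $H_{\alpha,j_\alpha}$ are disjoint.

It suffices to find $\Lambda\subseteq\lambda$ of size $\lambda$ such that the conditions $\tau_\alpha$, $\alpha\in\Lambda$, are pairwise compatible and have domains disjoint from $\Lambda$. For then some $t\in P$ extends all of them and takes any prescribed values on $\Lambda$. If $(x,t)\in R$, then $x\in H_{\alpha,t(\alpha)}$ for all $\alpha\in\Lambda$. So $(H_{\alpha,0},H_{\alpha,j_\alpha})_{\alpha\in\Lambda}$ is independent.

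Put $d_\alpha=\dom\tau_\alpha\cup\{\alpha\}$. Any set of indices of uncountable regular size has a subset of the same size on which the $d_\alpha$ form a $\Delta$-system with a root $r$, we have $\alpha\notin r$, and $\tau_\alpha|r$ is a fixed condition $\rho$. This settles the case of regular $\lambda$.

If $\theta=\cf\lambda<\lambda$, take pairwise disjoint such subsets $\Lambda_i$, $i<\theta$, with roots $r_i$ and conditions $\rho_i$, whose sizes $\lambda_i>\theta+\sum_{j<i}\lambda_j$ are regular and cofinal in $\lambda$. As $\theta$ is regular and uncountable, the $\Delta$-system lemma lets us assume that the $\rho_i$ are pairwise compatible. Delete from $\Lambda_i$ those $\alpha$ for which $d_\alpha\setminus r_i$ meets
$$\bigcup_{j<\theta}r_j\ \cup\ \bigcup_{j<i}\bigcup_{\beta\in\Lambda_j}d_\beta.$$
Fewer than $\lambda_i$ indices are deleted. Let $\Lambda$ consist of all the remaining indices. For $\alpha\in\Lambda\cap\Lambda_i$, the set $d_\alpha\setminus r_i$ contains $\alpha$ and misses $d_\beta$ for every other $\beta\in\Lambda$. So $\Lambda$ is as required.
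\end{proof}

\begin{lemma}\label{product}
Let $K$ have the local separation property and independent families of infinite cardinalities $\kappa_0\leq\kappa_1\leq\cdots$. Then $K$ has an independent family of cardinality $\prod_k\kappa_k=(\sup_k\kappa_k)^\omega$.
\end{lemma}

\begin{proof}
Call a closed set \emph{large} if it has independent families of all the sizes $\kappa_k$. If a large set is the union of closed sets $H^0$ and $H^1$, then one of them is large. Indeed, if a family is independent on $H^0\cup H^1$ but not on $H^0$, then one of its finite intersections misses $H^0$, and the pairs not involved in that intersection are independent on $H^1$. So one of the two sets works for infinitely many $k$, and hence for all $k$.

Put $Y_0=K$. Given a large $Y_k$, take one pair $(F^0,F^1)$ from an independent family of size $\kappa_k$ in $Y_k$. Write $Y_k=H^0\cup H^1$, with $H^e$ closed and disjoint from $F^e$. Choose $e$ such that $H^e$ is large, and put $Y_{k+1}=H^e$ and $Z_k=F^e$. Then $(Z_k)$ is discrete, and $Z_k$ has an independent family of size $\kappa_k$.

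Index the family in $Z_k$ as $(F^0_{s,n},F^1_{s,n})$, where $s\in\prod_{j\leq k}\kappa_j$ and $n\in\N$. For such $s$ and for $y\in\prod_k\kappa_k$ put
$$C_{s,n}=F^1_{s,n}\cap\bigcap_{j<n}F^0_{s,j},\qquad F_{y,n}=\bigcup_{k\leq n}C_{y|(k+1),n}.$$
Each sequence $(F_{y,n})_n$ is discrete by (D1) and (D2). Given distinct $y_1,\dots,y_r$, take $m$ such that the sequences $s_p=y_p|(m+1)$ are distinct. If all $n_p\geq m$, then independence in $Z_m$ gives
$$\emptyset\neq\bigcap_{p\leq r}C_{s_p,n_p}\subseteq\bigcap_{p\leq r}F_{y_p,n_p}.$$
The cardinal $(\sup_k\kappa_k)^\omega$ has uncountable cofinality, so Lemma \ref{asymptotic} applies.
\end{proof}

Call a nonempty open set $V\subseteq K$ \emph{$\lambda$-rich} if there is a family of $\lambda$ pairs of open sets with disjoint closures which, for each nonempty open $W\subseteq V$, becomes independent on $W$ after the removal of fewer than $\lambda$ pairs. Nonempty open subsets of $V$ are then $\lambda$-rich too, and taking closures gives an independent family of size $\lambda$ in $K$. The next lemma is a local form of Shelah's theorem quoted above, and the pressing down argument is the known one.

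\begin{lemma}\label{rich}
Let $\lambda$ be an uncountable regular cardinal such that $\mu^\omega<\lambda$ for all $\mu<\lambda$. If $K$ is c.c.c.\ and $w(K)\geq\lambda$, then $K$ has a $\lambda$-rich open set.
\end{lemma}

\begin{proof}
We choose regular open sets $G_\alpha^0,G_\alpha^1$ with disjoint closures by recursion on $\alpha<\lambda$. For $\alpha\leq\lambda$, let $\D_\alpha$ be the complete subalgebra of $\RO(K)$ generated by the sets chosen before stage $\alpha$. By the c.c.c., every supremum is a countable supremum. Hence $|\D_\alpha|<\lambda$ for $\alpha<\lambda$, and $\D_\alpha=\bigcup_{\beta<\alpha}\D_\beta$ when $\cf\alpha>\omega$. For an open set $G$ let $\pi_\alpha(G)$ be the least element of $\D_\alpha$ containing $G$. Taking complements in $\D_\alpha$ shows that
\begin{equation}\label{projection}
\hbox{an element of $\D_\alpha$ which meets $\pi_\alpha(G)$ also meets $G$.}
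\end{equation}

At stage $\alpha$ the algebra $\D_\alpha$ is too small to be a base. So there are an open $O$ and $x\in O$ such that no $D\in\D_\alpha$ satisfies $x\in D\subseteq O$. Choose the new pair with $x\in G_\alpha^0$ and $K\setminus O\subseteq G_\alpha^1$. Then
$$V_\alpha=\pi_\alpha(G^0_\alpha)\cap\pi_\alpha(G^1_\alpha)$$
is a nonempty element of $\D_\alpha$. By Fodor's lemma on the ordinals of cofinality $\omega_1$, there is $\beta$ such that $V_\alpha\in\D_\beta$ for $\lambda$ many $\alpha$. Hence $V_\alpha$ has a constant value $V$ on some $E\subseteq\lambda$ of size $\lambda$.

If $\beta\in E$ and $W\in\D_\beta$ is a nonempty subset of $V$, then by \eqref{projection} both $W\cap G_\beta^0$ and $W\cap G_\beta^1$ are nonempty elements of $\D_{\beta+1}$. By induction, the pairs indexed by $E\setminus\alpha$ are independent on every nonempty $W\in\D_\alpha$ contained in $V$. Now let $W\subseteq V$ be any nonempty open set. Then $\pi_\lambda(W)\subseteq V$, and $\pi_\lambda(W)\in\D_\alpha$ for some $\alpha<\lambda$. The pairs indexed by $E\setminus\alpha$ are independent on $\pi_\lambda(W)$, and so on $W$ by \eqref{projection}.
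\end{proof}

\begin{proof}[Proof of Theorem \ref{maintop}]
A minimal closed subspace which maps onto $L$ is c.c.c., because each of its nonempty open sets contains the preimage of a nonempty open set. Its weight is at least $w(L)$. So we may assume $K=L$.

Let $\kappa$ be the least infinite cardinal with $\kappa^\omega\geq w(K)$. Then $\kappa\leq w(K)$ and $\kappa^\omega=w(K)^\omega$. The local separation property excludes nontrivial convergent sequences. Hence $K$ is not scattered, and it has an infinite independent family. If $\kappa=\omega$, Lemma \ref{product} finishes the proof.

Let $\kappa>\omega$. By minimality, $\mu^\omega<\kappa$ for all $\mu<\kappa$. Lemma \ref{rich} applies to $\kappa$ if $\kappa$ is regular, and in any case to $(\mu^\omega)^+$ for each infinite $\mu<\kappa$. So Lemma \ref{product} also finishes the proof if $\kappa$ is regular or has countable cofinality. It remains to find an independent family of size $\kappa$ when $\omega<\theta=\cf\kappa<\kappa$.

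There is a nonempty open $U$ such that $w(\overline V)\geq\kappa$ for all nonempty open $V\subseteq U$. Otherwise the c.c.c.\ would give an infinite $\mu<\kappa$ and countably many open sets with dense union whose closures have weight at most $\mu$. A continuous function is determined by its restrictions to these closures, so $w(K)\leq|C(K)|\leq\mu^\omega<\kappa$, a contradiction.

Choose cardinals $\lambda_i<\kappa$, $i<\theta$, of the form $(\mu^\omega)^+$, cofinal in $\kappa$ and satisfying $\lambda_i>\theta+\sum_{j<i}\lambda_j$. Every nonempty open $V\subseteq U$ contains a $\lambda_i$-rich set: apply Lemma \ref{rich} to $\overline V$ and intersect all the resulting sets with $V$. Let $\{V_{i,k}:k\in N_i\}$, where $N_i\subseteq\N$, be a maximal pairwise disjoint family of $\lambda_i$-rich open $F_\sigma$ subsets of $U$. Its union is dense in $U$. Let $\F_{i,k}$ witness that $V_{i,k}$ is $\lambda_i$-rich. Write $V_{i,k}$ as an increasing union of open sets $V_{i,k,n}$, $n\in\N$, whose closures lie in $V_{i,k}$.

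Let $\mathcal W_i$ be the closure under finite intersections of the collection consisting of all the sets $V_{j,k,n}$ with $j<\theta$ and all members of pairs from the families $\F_{j,k}$ with $j<i$. Then $|\mathcal W_i|<\lambda_i$, and $\lambda_i$ is regular. After removing fewer than $\lambda_i$ pairs from each $\F_{i,k}$, we may therefore assume that
\begin{equation}\label{relative}
\hbox{$\F_{i,k}$ is independent on every nonempty $W\in\mathcal W_i$ with $W\subseteq V_{i,k}$.}
\end{equation}
Enumerate $\F_{i,k}$ without repetitions as $(G^0_{i,k,\xi,n},G^1_{i,k,\xi,n})$, where $\xi<\lambda_i$ and $n\in\N$. Put
$$C_{i,k,\xi,n}=V_{i,k,n}\cap G^1_{i,k,\xi,n}\cap\bigcap_{l<n}G^0_{i,k,\xi,l},\qquad
F_{i,\xi,n}=\bigcup_{k\in N_i,\ k\leq n}\overline{C_{i,k,\xi,n}}.$$
By (D1) and (D2), each of the $\kappa$ sequences $(F_{i,\xi,n})_n$ is discrete. We check the remaining hypothesis of Lemma \ref{asymptotic}.

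Let $J$ be a finite set of indices $(i,\xi)$, with first coordinates $i_1<\dots<i_r$. By density there are $k_p\in N_{i_p}$ and $m\geq k_1,\dots,k_r$ such that
$$W_0=\bigcap_{1\leq p\leq r}V_{i_p,k_p,m}\neq\emptyset.$$
Given $n(i,\xi)\geq m$ for $(i,\xi)\in J$, define
$$W_p=W_{p-1}\cap\bigcap_{\xi:\,(i_p,\xi)\in J}C_{i_p,k_p,\xi,n(i_p,\xi)}\qquad(1\leq p\leq r).$$
The set $W_{p-1}$ belongs to $\mathcal W_{i_p}$ and lies in $V_{i_p,k_p,m}$, and different $\xi$ involve different pairs from $\F_{i_p,k_p}$. So \eqref{relative} shows by induction that each $W_p$ is nonempty. Finally, $W_r\subseteq F_{i,\xi,n(i,\xi)}$ for all $(i,\xi)\in J$. Lemma \ref{asymptotic} now gives an independent family of size $\kappa$, and Lemma \ref{product} gives one of size $\kappa^\omega$.
\end{proof}

\begin{corollary}\label{bfcor}
An infinite c.c.c.\ Boolean algebra $\A$ with the local separation property has an independent family of cardinality $|\A|$. Moreover $|\A|^\omega=|\A|$, $|K_\A|=2^{|\A|}$, and $\A$ maps homomorphically onto its own completion.
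\end{corollary}

\begin{proof}
Theorem \ref{main} with $\B=\A$ gives a free subalgebra on $|\A|^\omega$ generators. This implies all the claims but the last. By the c.c.c., the completion has at most $|\A|^\omega$ elements, so it is an image of that subalgebra. The homomorphism extends to $\A$ by Sikorski's theorem.
\end{proof}

For general compact spaces the conditions in the next corollary need not be equivalent. For instance, under CH condition (4) does not imply (3) when $\kappa=\omega_1$ \cite{haydondual}.

\begin{corollary}
Let $K$ have the local separation property and let $\kappa$ be uncountable. The following are equivalent.
\begin{enumerate}
\item $K$ maps continuously onto $[0,1]^{\kappa^\omega}$.
\item $K$ maps continuously onto $[0,1]^{\kappa}$.
\item $C(K)$ contains an isomorphic copy of $\ell_1(\kappa)$.
\item There is a Radon probability $\nu$ on $K$ such that $L_1(\nu)$ has density at least $\kappa$.
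\item $K$ has a closed c.c.c.\ subspace of weight at least $\kappa$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (1) implies (2), and the coordinate functions show that (2) implies (3). Assume (3). The inclusion of $\ell_1(\kappa)$ in $\ell_2(\kappa)$ is absolutely summing. So Pietsch's domination theorem (see \cite[Chapters 1 and 2]{DJT}) gives a Radon probability $\nu$ on $K$ such that, on the copy of $\ell_1(\kappa)$, the $\ell_2$-norm is bounded by a multiple of the $L_1(\nu)$-norm. The unit vectors are then uniformly separated in $L_1(\nu)$, which gives (4). Under (4), the support $Z$ of $\nu$ witnesses (5), since $C(Z)$ is dense in $L_1(\nu)$. Theorem \ref{maintop} leads from (5) to (1).
\end{proof}

\begin{proposition}\label{examples}
\begin{enumerate}
\item There is a c.c.c.\ Boolean algebra which has the local separation property but not the weak subsequential separation property.
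\item There is a $\sigma$-complete algebra $\A$ of cardinality $\beth_{\omega_1}$ whose antichains have size at most $\omega_1$ and which has no independent family of size $|\A|$. So the chain condition in Corollary \ref{bfcor} cannot be relaxed to the $\omega_2$-c.c.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\A$ consist of the sets $X\subseteq\N^2$ such that $X\cap[m,\infty)^2$ is symmetric for some $m$. The rows $\{n\}\times\N$ form an antichain in $\A$. If $X$ and $m$ are as above and $n,k\geq m$, then $X$ cannot contain the $n$-th row and miss the $k$-th, as the points $(n,k)$ and $(k,n)$ show. So the weak subsequential separation property fails.

Given any antichain $\{A_n:n\in\N\}$ and $j\in\{0,1,2\}$, put $Y_j=\bigcup_nA_{3n+j}$. Let $B_j$ be the set of all $(a,b)$ such that neither $(a,b)$ nor $(b,a)$ lies in $Y_j$. Then $B_j$ is symmetric and misses every $A_{3n+j}$. Two points belong to at most two of the sets $Y_j$, so $B_0\cup B_1\cup B_2=\N^2$.

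(2) The complete c.c.c.\ algebra $\B_\alpha=\RO(\{0,1\}^{\beth_{\alpha+1}})$ has size $\beth_{\alpha+1}$. Let $\A\subseteq\prod_{\alpha<\omega_1}\B_\alpha$ consist of the countably supported elements and their complements. It is $\sigma$-complete and has the stated cardinality and chain condition. For each $A\in\A$, either $A$ or its complement has fewer than $\beth_{\omega_1}$ elements below it. So $A$ belongs to no independent family of that size.
\end{proof}

\section{Efimov's problem above the continuum}

Efimov's problem (see \cite{hart}) concerns the statement that every infinite compact space contains a nontrivial convergent sequence or a copy of $\beta\N$. Equivalently, in a compact space without nontrivial convergent sequences, an independent family of size $\omega$ should yield one of size $\omega^\omega$. This is false under CH (see for example \cite{talagrand}). We show that it becomes a theorem of ZFC when the initial size is at least $\cc$.

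\begin{theorem}\label{efimov}
Suppose that $K$ has no nontrivial convergent sequence and has an independent family of infinite cardinality $\kappa$.
\begin{enumerate}
\item If $\kappa\geq\cc$, then $K$ has an independent family of cardinality $\kappa^\omega$.
\item If $\kappa_0<\kappa_1<\cdots$ are infinite regular cardinals below $\kappa$ and $\mathcal U$ is a nonprincipal ultrafilter on $\N$, then $K$ has an independent family of cardinality $\cf(\prod_n\kappa_n/\mathcal U)$.
\end{enumerate}
\end{theorem}

The cardinal in (2) exceeds $\sup_n\kappa_n$. So, whatever the size of $\cc$, we get a family of size $\kappa^+$ whenever $\kappa>\cf\kappa=\omega$. For $\kappa=\aleph_\omega$ we get one of size $\max\operatorname{pcf}\{\aleph_n:n\in\N\}$, which equals $\cf([\aleph_\omega]^\omega,\subseteq)$ by a theorem of Shelah (see \cite{AM}).

The following lemma takes the place of separation. Here $1_g$ is the characteristic function of $g$.

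\begin{lemma}\label{lifting}
Let $q$ be a continuous map of a compact space $Z$ onto $\{0,1\}^I$. There are points $x_g\in Z$, indexed by the finite sets $g\subseteq I$, such that $q(x_g)=1_g$ and every $f\in C(Z)$ has a countable support. By this we mean a countable $S\subseteq I$ such that $f(x_g)=f(x_{g\cap S})$ for all $g$.
\end{lemma}

\begin{proof}
Let $E$ be the Stone space of $\RO(\{0,1\}^I)$, and let $\pi:E\to\{0,1\}^I$ send each ultrafilter to its limit. Extremally disconnected compact spaces are projective \cite{gleason}, so there is a continuous $\varphi:E\to Z$ with $q\circ\varphi=\pi$. Regard $\{0,1\}^I$ as a group under addition modulo $2$. Fix $p\in E$ with $\pi(p)=0$ and put
$$p_g=\{G+1_g:G\in p\},\qquad x_g=\varphi(p_g).$$
Then $q(x_g)=\pi(p_g)=1_g$.

By the c.c.c., a regular open $G\subseteq\{0,1\}^I$ is the interior of the closure of a countable union of basic sets. Hence there is a countable $S$ such that $G+1_g=G+1_{g\cap S}$ for all $g$, and so $G\in p_g$ if and only if $G\in p_{g\cap S}$. This remains true if $S$ is enlarged. For $f\in C(Z)$, the function $f\circ\varphi$ lies in the closed span of the characteristic functions of countably many clopen subsets of $E$. The union of the corresponding sets $S$ is a support of $f$.
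\end{proof}

Suppose that $Y\subseteq\kappa^\N$ and that a countable set $S_y\subseteq\kappa^{<\N}$ is given for each $y\in Y$. Call $Y'\subseteq Y$ \emph{free} if, for distinct $y,z\in Y'$, the set $S_y$ contains only finitely many initial segments of $z$. Let $y_1,\dots,y_r$ be distinct members of a free set. For all sufficiently large $n_1,\dots,n_r$ and all $J\subseteq\{1,\dots,r\}$, the set $g_J=\{y_j|n_j:j\in J\}$ then satisfies
\begin{equation}\label{free}
g_J\cap S_{y_j}=
\begin{cases}
\{y_j|n_j\}\cap S_{y_j}&\hbox{if }j\in J,\\
\emptyset&\hbox{if }j\notin J.
\end{cases}
\end{equation}

\begin{lemma}\label{freelemma}
\begin{enumerate}
\item If $|Y|>\cc^+$, then $Y$ has a free subset of cardinality $|Y|$.
\item If $Y=\kappa^\N$ and $\kappa_n$, $\mathcal U$ are as in Theorem \ref{efimov}(2), then $Y$ has a free subset of cardinality $\lambda=\cf(\prod_n\kappa_n/\mathcal U)$.
\end{enumerate}
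\end{lemma}

\begin{proof}
(1) Hajnal's theorem \cite{hajnal} says the following. If $Y$ is infinite, $\mu<|Y|$, and $\Phi(y)\subseteq Y$ has size less than $\mu$ for each $y\in Y$, then some $Y'\subseteq Y$ of size $|Y|$ satisfies $z\notin\Phi(y)$ for all distinct $y,z\in Y'$. At most $\cc$ sequences have infinitely many initial segments in $S_y$, so the theorem applies with $\mu=\cc^+$.

(2) We use a result of Shelah's pcf theory, namely \cite[Theorem 2.21]{AM} for the cardinal $\omega_1$ and the ideal dual to $\mathcal U$. Since the ultraproduct is $\lambda$-directed, $\lambda>\omega_3$ and almost all $\kappa_n$ exceed $\omega_3$, it provides a $<_{\mathcal U}$-increasing sequence $(y_\xi)_{\xi<\lambda}$ in $\prod_n\kappa_n$ such that every unbounded subset of $\lambda$ contains a \emph{strongly increasing} set $X$ of order type $\omega_1$. The latter means that there are $M_\eta\in\mathcal U$, for $\eta\in X$, such that $y_\eta(n)<y_{\eta'}(n)$ whenever $\eta<\eta'$ are in $X$ and $n\in M_\eta\cap M_{\eta'}$.

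Let $\Phi(\xi)$ be the set of all $\zeta<\lambda$ such that $y_\zeta$ has infinitely many initial segments in $S_{y_\xi}$. The functions $y_\zeta$, $\zeta\in\Phi(\xi)$, take only countably many values altogether. We claim that if $X$ is as above and $\delta=\sup X$, then $\Phi(\xi)\cap\delta$ is bounded in $\delta$ for every $\xi$.

If not, choose $\eta_\alpha<\zeta_\alpha<\eta'_\alpha$ for $\alpha<\omega_1$, with $\eta_\alpha,\eta_\alpha'\in X$, $\zeta_\alpha\in\Phi(\xi)$, and $\eta'_\alpha<\eta_\beta$ for $\alpha<\beta$. For each $\alpha$ there is $n\in M_{\eta_\alpha}\cap M_{\eta'_\alpha}$ such that
$$y_{\eta_\alpha}(n)<y_{\zeta_\alpha}(n)<y_{\eta'_\alpha}(n).$$
One $n$ serves uncountably many $\alpha$. For these $\alpha$ the values $y_{\zeta_\alpha}(n)$ strictly increase, a contradiction.

It follows that each $\Phi(\xi)$ is bounded in $\lambda$, since otherwise we could take $X\subseteq\Phi(\xi)$. Taking $X$ inside an arbitrary club, we also see that $\Phi(\delta)\cap\delta$ is bounded in $\delta$ for stationarily many $\delta$. Fodor's lemma gives $\gamma<\lambda$ and an unbounded $E\subseteq\lambda\setminus\gamma$ such that $\Phi(\delta)\cap\delta\subseteq\gamma$ for all $\delta\in E$. Choose an increasing sequence $(\delta_\alpha)_{\alpha<\lambda}$ in $E$ with $\Phi(\delta_\alpha)\subseteq\delta_\beta$ whenever $\alpha<\beta$. Then $\{y_{\delta_\alpha}:\alpha<\lambda\}$ is free.
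\end{proof}

\begin{proof}[Proof of Theorem \ref{efimov}]
Let $I=\kappa^{<\N}$. Take a closed $Z\subseteq K$ which maps onto $\{0,1\}^I$, and points $x_g$ as in Lemma \ref{lifting}. These points are distinct. So for $y\in\kappa^\N$ the sequence $(x_{\{y|n\}})_n$ does not converge to $x_\emptyset$. Hence there are $f_y\in C(Z)$ and an infinite $M_y\subseteq\N$ such that
$$f_y(x_\emptyset)=0\quad\hbox{and}\quad f_y(x_{\{y|n\}})=1\ \hbox{ for }n\in M_y.$$
Let $S_y$ be a countable support of $f_y$.

Given distinct $y_1,\dots,y_r$ in a free set $Y'$, choose $n_j\in M_{y_j}$ so large that \eqref{free} holds. Then $f_{y_j}(x_{g_J})$ is $1$ for $j\in J$ and $0$ for $j\notin J$. So the pairs $(f_y^{-1}\{0\},f_y^{-1}\{1\})$, $y\in Y'$, form an independent family.

Part (2) now follows from Lemma \ref{freelemma}(2). In part (1) we may assume $\kappa^\omega>\kappa$. Then $\kappa\neq\cc$, so $\kappa^\omega>\kappa\geq\cc^+$, and Lemma \ref{freelemma}(1) applies.
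\end{proof}

\begin{corollary}
Let $\kappa$ be an uncountable strong limit cardinal of countable cofinality. A compact space which maps continuously onto $[0,1]^\kappa$ contains a nontrivial convergent sequence or a copy of $\beta\kappa$, where $\kappa$ is discrete.
\end{corollary}

\begin{proof}
Here $\kappa^\omega=2^\kappa$. If there is no nontrivial convergent sequence, the space maps onto $[0,1]^{2^\kappa}$. This cube contains $\beta\kappa$, and the embedding lifts because $\beta\kappa$ is projective.
\end{proof}

The algebra $\RO(\{0,1\}^\kappa)$ has size $\kappa^\omega$, so the conclusion of Theorem \ref{efimov}(1) is optimal. The threshold $\cc$ cannot be lowered in ZFC either. Dow and Fremlin \cite{DF} proved that random reals add no nontrivial convergent sequences to the Stone spaces of $\sigma$-complete algebras of the ground model. Add any number of random reals to a model of GCH. For each $\kappa$ of uncountable cofinality, the ground model algebra $\RO(\{0,1\}^\kappa)$ has size $\kappa$, and its Stone space satisfies the hypothesis of Theorem \ref{efimov}. So in this model an uncountable size $\kappa<\cc$ cannot be increased at all if $\cf\kappa>\omega$, and cannot be increased beyond $\kappa^+$ if $\cf\kappa=\omega$.

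The absence of convergent sequences does not give the whole of Theorem \ref{main}, even for large algebras.

\begin{proposition}
There is a c.c.c.\ Boolean algebra of cardinality $\beth_\omega$ which has no independent family of that cardinality and whose Stone space has no nontrivial convergent sequence.
\end{proposition}

\begin{proof}
Take $\B_n$ as in the proof of Proposition \ref{examples}. Let $\A$ consist of the elements of $\prod_{n\in\N}\B_n$ with all but finitely many coordinates in $\{0,1\}$. It is c.c.c.\ and has size $\beth_\omega$. The space $K_\A$ maps onto $\beta\N$, and the fibres are the spaces $K_{\B_n}$ and singletons. Neither the base nor the fibres have nontrivial convergent sequences, so $K_\A$ has none. By Theorem \ref{efimov}, an independent family of size $\beth_\omega$ would force $|\A|\geq\beth_\omega^{\,\omega}>\beth_\omega$.
\end{proof}

Theorem \ref{efimov} answers the next question positively for $\kappa\geq\cc$ and for $\kappa\leq\aleph_\omega$. We have not settled it in general.

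\begin{question}
Suppose that $K$ has no nontrivial convergent sequence and has an independent family of infinite size $\kappa$. Must it have one of size $\cf([\kappa]^\omega,\subseteq)$?
\end{question}

\section{The Grothendieck property}

A Banach space is Grothendieck if weak$^*$ null sequences in its dual are weakly null. A Boolean algebra $\A$ has the Grothendieck property if $C(K_\A)$ is Grothendieck. As discussed in \cite{KS}, this property does not give independent families of size $\cc$ in ZFC, because of Talagrand's example under CH \cite{talagrand}. Above the continuum it gives almost as much as local separation. Let $\Ind(K)$ be the supremum of the sizes of independent families in $K$.

\begin{theorem}\label{grothendieck}
Suppose that $C(K)$ is Grothendieck.
\begin{enumerate}
\item If $K$ has independent families of infinite cardinalities $\kappa_0\leq\kappa_1\leq\cdots$ and $\kappa=\sup_n\kappa_n\geq\cc$, then it has one of cardinality $\kappa^\omega$.
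\item If $L$ is a c.c.c.\ continuous image of a closed subspace of $K$ and $w(L)>\cc$, then $\Ind(K)^\omega=\Ind(K)\geq w(L)^\omega$.
\end{enumerate}
In particular, a c.c.c.\ Boolean algebra $\A$ with the Grothendieck property and $|\A|>\cc$ satisfies $\Ind(K_\A)=|\A|=|\A|^\omega$.
\end{theorem}

\begin{proof}
If $a_n\neq b_n$ are points of $K$, then $(\delta_{a_n}-\delta_{b_n})_n$ is not weakly null, by the Schur property of $\ell_1(K)$. So it is not weak$^*$ null. This is the only consequence of the hypothesis that we use. In particular, $K$ has no nontrivial convergent sequence.

(1) By Theorem \ref{efimov} it suffices to find an independent family of size at least $\kappa$. So we may assume that all $\kappa_n<\kappa$. Then $\cf\kappa=\omega$, and hence $\kappa>\cc$. Let $I_n=\prod_{m<n}\kappa_m$. Apply Lemma \ref{lifting} to a closed $Z_n\subseteq K$ which maps onto $\{0,1\}^{I_n}$, obtaining points $x_{n,g}$.

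Let $y\in\prod_m\kappa_m$. By the first paragraph there are a function in $C(K)$ and an infinite set of $n$ along which its values at $x_{n,\emptyset}$ and at $x_{n,\{y|n\}}$ tend to different limits. Composing with a suitable real function, we get $f_y\in C(K)$ and an infinite $M_y\subseteq\N$ such that
$$f_y(x_{n,\emptyset})=0\quad\hbox{and}\quad f_y(x_{n,\{y|n\}})=1\qquad(n\in M_y).$$
Let $S_y$ be the union over $n$ of countable supports of the functions $f_y|Z_n$.

Since $|\prod_m\kappa_m|\geq\kappa^+>\cc^+$, there are $\kappa^+$ many $y$ with the same set $M_y=M$. By Lemma \ref{freelemma}(1), $\kappa^+$ of these form a free set. For distinct $y_1,\dots,y_r$ in it, apply \eqref{free} with all $n_j$ equal to one large $n\in M$. Then $f_{y_j}(x_{n,g_J})$ is $1$ for $j\in J$ and $0$ otherwise. This gives an independent family of size $\kappa^+$.

(2) As in the proof of Theorem \ref{maintop}, we may assume $L\subseteq K$. Put $\mu=\Ind(K)$. Lemma \ref{rich} for $\lambda=\cc^+$ gives $\mu>\cc$. By (1), $\cf\mu>\omega$ and $\chi^\omega\leq\mu$ for all $\chi<\mu$. Hence $\mu^\omega=\mu$. If $w(L)>\mu$, then Lemma \ref{rich} for $\lambda=\mu^+$ contradicts the definition of $\mu$. So $w(L)^\omega\leq\mu$.
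\end{proof}

Unlike Theorem \ref{maintop}, part (2) does not assert that an independent family of size exactly $w(L)^\omega$ exists, and we do not know whether it always does.

The method of Section 2 also works in general Banach spaces. The hypothesis below holds for every Grothendieck space, since the Grothendieck property passes to quotients and fails for $c_0$.

\begin{theorem}\label{banach}
Let $X$ be a Banach space with no quotient isomorphic to $c_0$, and let $\kappa\geq\cc$. If $X$ contains an isomorphic copy of $\ell_1(\kappa)$, then it contains one of $\ell_1(\kappa^\omega)$.
\end{theorem}

\begin{proof}
We may assume $\kappa^\omega>\kappa$, so that $\kappa^\omega>\cc^+$. Let $I=\kappa^{<\N}$, and let $X_0\subseteq X$ be isomorphic to $\ell_1(\kappa)$. The space $C(\{0,1\}^I)$ has density $\kappa$, so there is a surjective operator $Q:X_0\to C(\{0,1\}^I)$ with $\|Q\|\leq1$. Give the dual ball $B_{X^*}$ the weak$^*$ topology. By the Hahn--Banach theorem, the compact set
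$$Z=\{(x^*,t)\in B_{X^*}\times\{0,1\}^I: x^*|X_0=Q^*\delta_t\}$$
projects onto $\{0,1\}^I$. Lemma \ref{lifting} gives functionals $x_g^*\in B_{X^*}$ extending $Q^*\delta_{1_g}$ such that each $v\in X$ has a countable support $S$, that is, $x_g^*(v)=x^*_{g\cap S}(v)$ for all $g$.

For $y\in\kappa^\N$ put $u_{y,n}=x^*_{\{y|n\}}-x^*_\emptyset$. As $Q^*$ is an isomorphic embedding, $(u_{y,n})_n$ is equivalent to the unit vector basis of $\ell_1$. It is not weak$^*$ null, for otherwise $v\mapsto(u_{y,n}(v))_n$ would map $X$ onto $c_0$. So there is $v_y\in X$ with $u_{y,n}(v_y)\geq1$ for infinitely many $n$. Let $S_y$ be a countable support of $v_y$.

Since $\cf(\kappa^\omega)>\omega$, the norms $\|v_y\|$ are bounded on a set of size $\kappa^\omega$. By Lemma \ref{freelemma}(1), this set has a free subset $Y'$ of the same size. Take distinct $y_1,\dots,y_r\in Y'$ and reals $a_1,\dots,a_r$. Choose $n_j$ with $u_{y_j,n_j}(v_{y_j})\geq1$ and so large that \eqref{free} holds. For $J=\{j:a_j>0\}$ and $J'=\{j:a_j<0\}$ we get
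$$2\Big\|\sum_ja_jv_{y_j}\Big\|\geq(x^*_{g_J}-x^*_{g_{J'}})\Big(\sum_ja_jv_{y_j}\Big)=\sum_j|a_j|\,u_{y_j,n_j}(v_{y_j})\geq\sum_j|a_j|.$$
So $(v_y)_{y\in Y'}$ is equivalent to the unit vector basis of $\ell_1(\kappa^\omega)$.
\end{proof}

\begin{corollary}
Let $\kappa$ be an uncountable strong limit cardinal of countable cofinality. A Grothendieck space which contains $\ell_1(\kappa)$ has $\ell_\infty(\kappa)$ as a quotient.
\end{corollary}

\begin{proof}
By Theorem \ref{banach} the space contains $\ell_1(2^\kappa)$, which maps onto $\ell_\infty(\kappa)$. The operator extends to the whole space because $\ell_\infty(\kappa)$ is injective.
\end{proof}

For $\kappa=\omega$ the corresponding statement is independent of ZFC. It fails under CH \cite{talagrand}, and it holds under Martin's axiom with the negation of CH \cite{HLO}.

\end{document}
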